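\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of rigidity for Lagrangian balls]
{A short proof of rigidity for Lagrangian balls with conformal Maslov form
and Legendrian capillary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Luo, Ma and Yin proved that a Lagrangian $n$-ball in the unit ball of
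$\C^n$ with conformal Maslov form and Legendrian capillary boundary is an
equatorial disk or part of a Whitney sphere centered at the origin.
We give a short, self-contained proof that treats all $n\geq2$ at once.
It rests on one boundary identity, obtained by differentiating the Gauss
equation in the conormal direction.
\end{abstract}

\maketitle

\section{Introduction}

A minimal disk that meets a round sphere orthogonally along its boundary
is flat. This is due to Nitsche \cite{Nitsche} in $\R^3$ and to Fraser
and Schoen \cite{FS} in higher codimension. We are concerned with a
Lagrangian counterpart, in which the boundary is Legendrian and minimality
is relaxed to a condition on the Maslov form.

Consider a Lagrangian immersion $\iota:M^n\to\C^n$ with second
fundamental form $h$ and mean curvature vector $H=\tr h$. The field $JH$
is tangent to $M$, and its dual one-form, the Maslov form, is closed.
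This form is called \emph{conformal} if
\begin{equation}\label{eq:conformal}
 \nabla_X(JH)=\frac1n\diver(JH)\,X\qquad\text{for all }X\in TM.
\end{equation}
The compact orientable surfaces satisfying \eqref{eq:conformal} were
determined by Castro and Urbano \cite{CU}. Ros and Urbano \cite{RU} showed
that, in any dimension, a closed example with first Betti number zero is a
Whitney sphere.

The boundary condition comes from Li, Wang and Weng \cite{LWW}. Suppose
that $\iota$ maps $\partial M$ to the unit sphere, and let $\nu$ be the
outward unit conormal. The boundary is \emph{Legendrian capillary} if it
is Legendrian and
\begin{equation}\label{eq:angle}
 \nu=\sin\theta\,\iota+\cos\theta\,J\iota
\end{equation}
with a locally constant angle $\theta\in[0,\pi]$. Minimal surfaces with
such a boundary were studied in \cite{LWW} and by Luo and Sun \cite{LS}.
Minimal and self-similar submanifolds of any dimension were studied by
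Gao, Ma and Yao \cite{GMY} and by Gao, Luo, Ma and Yin \cite{GLMYself}.

By a \emph{Whitney sphere centered at the origin} we mean a unitary image
of $\Psi_r(\Sph^n)$, where $r>0$ and
\[
 \Psi_r(x,t)=\frac{r(1+it)}{1+t^2}\,x,
 \qquad (x,t)\in\Sph^n\subset\R^n\times\R .
\]
For $|t|<1$ and $x=\sqrt{1-t^2}\,p$ we have $\Psi_r(x,t)=\zeta p$ with
$\zeta^{-2}=r^{-2}\bigl(1-\frac{2it}{1-t^2}\bigr)$. This gives the
familiar description by a rotating lemniscate (compare \cite{Chen}):
\begin{equation}\label{eq:whitney}
 \Psi_r(\Sph^n)=\{0\}\cup
 \bigl\{\zeta p:\ p\in\Sph^{n-1}\subset\R^n,\ \zeta\in\C\setminus\{0\},\
 \operatorname{Re}(\zeta^{-2})=r^{-2}\bigr\}.
\end{equation}

The following theorem was conjectured for $n=2$ in
\cite[Section~2.6]{LWW}. It was proved in all dimensions by Gao, Luo, Ma
and Yin \cite[Theorem~1.1]{GLMY}.

\begin{theorem}\label{thm:main}
Let $M$ be diffeomorphic to the closed $n$-ball, $n\geq2$, and let
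$\iota:M\to\overline{\mathbb B}^{2n}$ be a smooth Lagrangian immersion
with $\iota(M^\circ)\subset\mathbb B^{2n}$ and
$\iota(\partial M)\subset\Sph^{2n-1}$. If the Maslov form is conformal and
the boundary is Legendrian capillary, then either $\iota$ is a
diffeomorphism onto an equatorial Lagrangian disk, or $\iota(M)$ lies in a
Whitney sphere centered at the origin.
\end{theorem}

The main difficulty is to prove that $JH$ is normal to $\partial M$.
In \cite{GLMY} this takes two separate arguments. For $n=2$ it uses a
holomorphic cubic differential and the Castro--Urbano normal form up to
the boundary. For $n\geq3$ it uses a foliation of $\partial M$ by round
spheres and a vanishing theorem for Codazzi tensors on the leaves. Those
two tools are then used again in the interior, and the proof ends by
quoting classification theorems from \cite{RU} and \cite{GMY}.

We need none of these tools. We compute the conormal derivative of the
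curvature tensor once from \eqref{eq:conformal} and once from the Gauss
equation. If $JH$ is not normal to the boundary and
$\sin\theta\cos\theta\neq0$, the comparison makes a polynomial of degree
four vanish on an interval. The same identity excludes the remaining
angles. In the interior, we integrate the immersion explicitly along the
geodesics issuing from a zero of $JH$, which gives the lemniscate and its
center together.

We keep from \cite{GLMY} the plan of treating the boundary first and then
applying the maximum principle to a harmonic one-form of Ros and Urbano
\cite{RU}. In the minimal case we use the Liouville form as in \cite{GMY}.
Beyond the Gauss and Codazzi equations, the maximum principle and basic
facts about geodesics, everything we use is proved below.

The preliminary material is in Section~2. The boundary identity and its
consequence are in Section~3, and Section~4 completes the proof.

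\section{Preliminaries}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and
$\Sigma=\partial M$. We identify tangent vectors with their images in
$\C^n$, so that $J$ is multiplication by $i$. The Euclidean connection is
$D$, the induced metric and connection are $g$ and $\nabla$, and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We write
\[
 (X\otimes Y)Z=\langle Y,Z\rangle X,\qquad
 X\wedge Y=X\otimes Y-Y\otimes X.
\]
Every symmetric endomorphism $P$ satisfies
\begin{equation}\label{eq:commutator}
 [P,X\otimes X]=(PX)\wedge X,\qquad
 [P,X\otimes Y+Y\otimes X]=(PX)\wedge Y+(PY)\wedge X.
\end{equation}

\subsection{The Lagrangian cubic tensor}

Define endomorphisms $A_X$ and $T_{X,Y}$ of $TM$ by $h(X,Y)=JA_XY$ and
$T_{X,Y}=(\nabla_XA)_Y$. The form $\langle A_XY,Z\rangle$ is totally
symmetric. The Codazzi equation says that the same is true of
$\langle T_{X,Y}Z,Q\rangle$, and the Gauss equation reads
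\begin{equation}\label{eq:gauss}
 R(X,Y)=[A_X,A_Y].
\end{equation}
Set $V=-JH$ and $\rho=\frac1n\diver V$. By \eqref{eq:conformal},
\begin{equation}\label{eq:traces}
 \nabla_XV=\rho X,\qquad \tr A_X=\langle V,X\rangle,\qquad
 \tr T_{X,Y}=\rho\langle X,Y\rangle .
\end{equation}
Since $M$ is a ball and $V^\flat$ is closed, $V=\nabla\beta$ for a function
$\beta$, and $\nabla^2\beta=\rho g$.

\subsection{Closed conformal vector fields}

If a vector field $E$ satisfies $\nabla_XE=\sigma X$ for all $X$, then a
second differentiation and a trace give
\begin{equation}\label{eq:RE}
 R(X,Y)E=X(\sigma)Y-Y(\sigma)X,\qquad \Ric(X,E)=-(n-1)X(\sigma).
\end{equation}
The next lemma is a version with boundary of a classical argument of Obata
\cite{Obata} and Tashiro \cite{Tashiro}. Its first step is the one in
\cite[Section~2.2]{GLMY}.

\begin{lemma}\label{lem:ball}
Let $\psi\in C^\infty(M)$ be nonconstant, but constant on $\Sigma$, and
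suppose that $\nabla^2\psi=\sigma g$. Then there are a critical point
$o\in M^\circ$ of $\psi$ and $\ell>0$ such that $\exp_o$ maps the closed
ball of radius $\ell$ bijectively onto $M$. The geodesics
$\gamma_p(t)=\exp_o(tp)$, $|p|=1$, satisfy
\[
 \gamma_p(\ell)\in\Sigma,\qquad \gamma_p'(\ell)=\nu,\qquad
 \nabla\psi(\gamma_p(t))=f(t)\gamma_p'(t),
\]
where $f$ is independent of $p$ and has no zero in $(0,\ell]$.
\end{lemma}

\begin{proof}
Let $E=\nabla\psi$. By \eqref{eq:RE}, the pair $(E,\sigma)$ solves a
homogeneous linear ODE along every curve. As $E\not\equiv0$, it follows
that $E$ and $\sigma$ have no common zero. Hence $E\neq0$ on $\Sigma$: at
a boundary zero, $\sigma g|_{T\Sigma}$ would be the Hessian of the constant
function $\psi|_\Sigma$. On the other hand, $\psi$ has an interior
extremum. Let $o$ be a zero of $E$ nearest to $\Sigma$, and put
$\ell=d(o,\Sigma)$. All $\gamma_p$ are defined on $[0,\ell]$.

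Since $E(o)=0$ and $\nabla_{\gamma_p'}E=\sigma\gamma_p'$, the field $E$ is
tangent to each $\gamma_p$. By the Gauss lemma, $\psi(\gamma_p(t))$ is then
a function $b(t)$ of $t$ alone, and $E=f\gamma_p'$ with $f=b'$. Some
$\gamma_p$ reaches $\Sigma$ at time $\ell$. Its points with $t>0$ are
nearer to $\Sigma$ than $o$ is, so $f\neq0$ on $(0,\ell]$. Also
$b(\ell)=\psi|_\Sigma$.

Because $\partial_\nu\psi\neq0$ on $\Sigma$, the level set
$\{\psi=b(\ell)\}$ coincides with $\Sigma$ in a neighborhood of $\Sigma$.
The nonempty closed set $\{p:\gamma_p(\ell)\in\Sigma\}$ is therefore open,
and so is the whole unit sphere. Thus every $\gamma_p$ is a shortest path
to $\Sigma$ and arrives with velocity $\nu$.

Each point at distance at most $\ell$ from $o$ lies on some $\gamma_p$, and
those at distance $\ell$ lie in $\Sigma$. So $\{d(o,\cdot)<\ell\}$ is open
and closed in $M^\circ$, and the geodesics cover $M$. Finally, the point
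$\gamma_p(t)$ determines $t$, because $b$ is strictly monotone. For $t>0$
it also determines the velocity $E/f(t)$, and hence $p$.
\end{proof}

\subsection{Vanishing of harmonic one-forms}

\begin{lemma}\label{lem:harmonic}
Let $\eta$ be a one-form on $M$ such that $\nabla\eta$ is symmetric and
trace-free. If $\eta$ vanishes on $T\Sigma$, then $\eta=0$.
\end{lemma}

\begin{proof}
The form $\eta$ is closed, so $\eta=du$. The function $u$ is harmonic and
is constant on the connected boundary. By the maximum principle it is
constant.
\end{proof}

\subsection{Legendrian capillary boundary identities}

The formulas of this subsection are known; see \cite[Lemma~2.1]{LS} and
\cite[Section~2.4]{GLMY}. Put $s=\sin\theta$ and $c=\cos\theta$. The letter
$U$ will always denote a vector tangent to $\Sigma$. Differentiating
\eqref{eq:angle} gives $D_U\nu=sU+cJU$, that is,
\begin{equation}\label{eq:nu}
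 \nabla_U\nu=sU,\qquad A_U\nu=A_\nu U=cU.
\end{equation}
Along $\Sigma$ decompose $V=W+a\nu$ with $W\in T\Sigma$. The symmetric
endomorphism $A_\nu$ equals $c$ on $T\Sigma$ and has trace $a$. Therefore
\begin{equation}\label{eq:Anu}
 A_\nu=cI+\kappa\,\nu\otimes\nu,\qquad \kappa=a-nc.
\end{equation}
Differentiating $a=\langle V,\nu\rangle$ along $\Sigma$, we also get
\begin{equation}\label{eq:da}
 U(\kappa)=U(a)=s\langle W,U\rangle.
\end{equation}

\section{Boundary rigidity}

The goal of this section is to show that the open subset
$\Sigma_0=\{W\neq0\}$ of $\Sigma$ is empty.

\subsection{The conormal derivative of the curvature}

\begin{lemma}\label{lem:key}
Let $q(a)=(a-(n+1)c)(a-2nc)-ca$. At every point of $\Sigma_0$,
\begin{gather}
 W(\rho)=-c(a-nc)|W|^2,\label{eq:drho}\\
 (n-1)\,a\bigl(c\rho+s\,q(a)\bigr)+s\bigl(a+(n-2)c\bigr)|W|^2=0.
 \label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
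We compute $(\nabla_\nu R)(U,\nu)V$ in two ways.

\emph{Step 1: from the conformal field.}
The form $V^\flat$ is closed and $d|V|^2=2\rho V^\flat$, so
$d\rho\wedge V^\flat=0$. On the open subset $\{V\neq0\}$ of $M$ we may thus
write $d\rho=-KV^\flat$ and, for the same reason, $dK=K_1V^\flat$, with
smooth functions $K$ and $K_1$. By \eqref{eq:RE},
\begin{equation}\label{eq:RV}
 R(X,Y)V=K\,(X\wedge Y)V.
\end{equation}
On $\Sigma$, equations \eqref{eq:commutator}, \eqref{eq:gauss},
\eqref{eq:nu} and \eqref{eq:Anu} give
\begin{equation}\label{eq:Rnu}
 R(U,\nu)=\kappa\,[A_U,\nu\otimes\nu]=c\kappa\,U\wedge\nu .
\end{equation}
On $\Sigma_0$ we have $(W\wedge\nu)V=aW-|W|^2\nu\neq0$, so $K=c\kappa$
there. This proves \eqref{eq:drho}. Differentiating $K=c\kappa$ along $W$
and using \eqref{eq:da}, we find $K_1=cs$. Hence $\nu(K)=csa$ on
$\Sigma_0$. The covariant derivative of \eqref{eq:RV} is
\[
 (\nabla_\nu R)(U,\nu)V+\rho R(U,\nu)\nu
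 =\nu(K)(U\wedge\nu)V+\rho K(U\wedge\nu)\nu .
\]
The terms containing $\rho$ cancel by \eqref{eq:Rnu}, which leaves
\begin{equation}\label{eq:first}
 (\nabla_\nu R)(U,\nu)V=csa\,(U\wedge\nu)V\qquad\text{on }\Sigma_0.
\end{equation}

\emph{Step 2: from the Gauss equation.}
Let $S=T_{\nu,\nu}$. By the Codazzi equation,
$SU=T_{\nu,U}\nu=T_{U,\nu}\nu$. Differentiating
$A_\nu\nu=(c+\kappa)\nu$ along $U$, with the help of \eqref{eq:nu} and
\eqref{eq:da}, we obtain
\[
 SU+2scU=s\langle W,U\rangle\nu+s(c+\kappa)U.
\]
Since $S$ is symmetric with trace $\rho$, this determines it completely:
\[
 S=s(\kappa-c)I+s(W\otimes\nu+\nu\otimes W)
   +\bigl(\rho-ns(\kappa-c)\bigr)\nu\otimes\nu .
\]
Now differentiate \eqref{eq:gauss} and apply \eqref{eq:commutator}:
\begin{equation}\label{eq:second}
\begin{aligned}
 (\nabla_\nu R)(U,\nu)
 &=[T_{\nu,U},A_\nu]+[A_U,S]
  =\kappa\,(SU)\wedge\nu+[A_U,S]\\
 &=\bigl(c\rho+s(\kappa-c)(\kappa-nc)\bigr)U\wedge\nu
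   +s\,(A_UW)\wedge\nu+sc\,U\wedge W .
\end{aligned}
\end{equation}

\emph{Step 3: comparison.}
For an orthonormal basis $e_1,\dots,e_{n-1}$ of $T\Sigma$,
\begin{align*}
 \textstyle\sum_j\langle(e_j\wedge\nu)V,e_j\rangle&=(n-1)a,\\
 \textstyle\sum_j\langle((A_{e_j}W)\wedge\nu)V,e_j\rangle
   &=a\bigl(\tr A_W-\langle A_W\nu,\nu\rangle\bigr)=a|W|^2,\\
 \textstyle\sum_j\langle(e_j\wedge W)V,e_j\rangle&=(n-2)|W|^2.
\end{align*}
Evaluating $\sum_j\langle(\nabla_\nu R)(e_j,\nu)V,e_j\rangle$ by
\eqref{eq:first} and by \eqref{eq:second} therefore gives
\[
 (n-1)csa^2=(n-1)a\bigl(c\rho+s(\kappa-c)(\kappa-nc)\bigr)
 +s\bigl(a+(n-2)c\bigr)|W|^2 .
\]
As $\kappa=a-nc$, this is \eqref{eq:key}.
\end{proof}

\begin{remark}
For $n=2$ and $a\neq0$, equation \eqref{eq:key} reduces to
$c\rho+s(|V|^2-8ca+12c^2)=0$. This is an invariant form of a relation found
in Castro--Urbano coordinates in \cite[Section~3.3]{GLMY}.
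\end{remark}

\subsection{Boundary vanishing}

\begin{proposition}\label{prop:W}
The field $W$ vanishes identically on $\Sigma$.
\end{proposition}

\begin{proof}
Assume first that $s\neq0$, and suppose that $\Sigma_0$ is nonempty. Take
an integral curve of $W$ in $\Sigma_0$. Since $W(a)=s|W|^2\neq0$, we can
use $a$ as a parameter on it. Equation \eqref{eq:drho} and
$d|V|^2=2\rho V^\flat$ become
\[
 \frac{d\rho}{da}=-\frac{c(a-nc)}{s},\qquad
 \frac{d|V|^2}{da}=\frac{2\rho}{s}.
\]
If $c\neq0$, then $\rho$ is a polynomial in $a$ of degree exactly two, and
$|W|^2=|V|^2-a^2$ is one of degree exactly three. The first summand in
\eqref{eq:key} then has degree at most three and the second has degree
exactly four, so their sum cannot vanish on an interval. If $c=0$, then
\eqref{eq:key} reads $sa\bigl((n-1)a^2+|W|^2\bigr)=0$. This forces $a=0$
along the curve, which is also impossible.

Assume next that $s=0$, so that $c^2=1$. By \eqref{eq:da}, $a$ is constant
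on $\Sigma$. By \eqref{eq:traces} and \eqref{eq:nu},
$\nabla^\Sigma_UW=\rho U$. If $a\neq0$, then \eqref{eq:key} shows that
$\rho W=0$ on all of $\Sigma$, so $|W|$ is constant. But $W$ vanishes at a
maximum point of $\beta|_\Sigma$, and hence $W=0$. If $a=0$, then
\eqref{eq:drho} gives $W(\rho)=n|W|^2$ on all of $\Sigma$. Therefore
\[
 0=\int_\Sigma\diver_\Sigma(\rho W)
  =\int_\Sigma\bigl((n-1)\rho^2+n|W|^2\bigr),
\]
and again $W=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In both cases below, Lemma~\ref{lem:harmonic} shows that the geodesics
provided by Lemma~\ref{lem:ball} are plane curves in $\C^n$.

\subsection{The minimal case}

Suppose that $H\equiv0$. Following \cite{GMY}, consider the Liouville form
$\lambda(X)=\langle J\iota,X\rangle$. It vanishes on $T\Sigma$, because the
boundary is Legendrian, and
$(\nabla_X\lambda)(Y)=\langle J\iota,h(X,Y)\rangle$ is symmetric and
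trace-free. So $\lambda=0$ by Lemma~\ref{lem:harmonic}. This means that the
position vector is a tangent field $E$, namely the gradient of
$\psi=|\iota|^2/2$. From $D_X\iota=X$ we get $\nabla_XE=X$ and $h(X,E)=0$.

Apply Lemma~\ref{lem:ball} to $\psi$. Then $\iota(o)=E(o)=0$, and
$h(\gamma_p',\gamma_p')=0$ because $\gamma_p'$ is a multiple of $E$ for
$t>0$. Thus $\iota(\gamma_p(t))=tp$ and $\ell=1$. It follows that the
immersion $\iota$ is a bijection, hence a diffeomorphism, onto the closed
unit ball of the Lagrangian plane $T_oM$.

\subsection{The nonminimal case}

Suppose that $H\not\equiv0$. Consider the one-form of Ros and Urbano
\cite{RU},
\[
 \eta(Y)=\langle A_VV,Y\rangle-\frac{3}{n+2}|V|^2\langle V,Y\rangle .
\]
Its covariant derivative
\[
 (\nabla_X\eta)(Y)=\langle T_{V,V}X,Y\rangle+2\rho\langle A_VX,Y\rangle
 -\frac{3\rho}{n+2}\bigl(2\langle V,X\rangle\langle V,Y\rangle
 +|V|^2\langle X,Y\rangle\bigr)
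\]
is symmetric, and by \eqref{eq:traces} its trace is $(1+2-3)\rho|V|^2=0$.
On $\Sigma$ we have $V=a\nu$ by Proposition~\ref{prop:W}, so $\eta$
vanishes on $T\Sigma$ by \eqref{eq:Anu}. Lemma~\ref{lem:harmonic} gives
\begin{equation}\label{eq:AVV}
 A_VV=\frac{3}{n+2}|V|^2V\qquad\text{on }M.
\end{equation}

The function $\beta$ is nonconstant, and it is constant on $\Sigma$ by
Proposition~\ref{prop:W}. Apply Lemma~\ref{lem:ball} to $\beta$. After a
unitary transformation we may assume that $T_oM=\R^n$. Put
$\phi(t)=\frac1{n+2}\int_0^tf$, so that $V=(n+2)\phi'\gamma_p'$ with
$\phi'\neq0$ on $(0,\ell]$. Then \eqref{eq:AVV} becomes
\begin{equation}\label{eq:radial}
 A_{\gamma_p'}\gamma_p'=3\phi'\gamma_p' .
\end{equation}
Hence the curve $x=\iota\circ\gamma_p$ solves $x''=3i\phi'x'$ with
$x'(0)=p$, and so
\begin{equation}\label{eq:profile}
 \iota(\gamma_p(t))=\iota(o)+z(t)p,\qquad
 z(t)=\int_0^te^{3i\phi(\tau)}\,d\tau .
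\end{equation}
At $t=\ell$, the boundary condition \eqref{eq:angle} reads
\[
 z'(\ell)p=(s+ic)\bigl(\iota(o)+z(\ell)p\bigr).
\]
Thus $\iota(o)\in\C p$ for every unit vector $p\in\R^n$. Since $n\geq2$, we
conclude that $\iota(o)=0$.

It remains to identify the curve $z$. Fix $t\in(0,\ell]$. The map
$p\mapsto\gamma_p(t)$ is injective and $\iota$ is locally injective, so
$z(t)\neq0$. Vary $p$ in a direction $v\in\R^n$ orthogonal to $p$. By
\eqref{eq:profile}, this produces the tangent vector $Y=zv$, and these
vectors fill out the orthogonal complement of $\gamma_p'=z'p$. Moreover,
$D_Y\gamma_p'=z'v=(z'/z)Y$. The normal part of this equation is
\[
 A_{\gamma_p'}Y=\operatorname{Im}(z'/z)\,Y=(\arg z)'\,Y.
\]
Together with \eqref{eq:traces} and \eqref{eq:radial}, it gives
\[
 (n+2)\phi'=\tr A_{\gamma_p'}=3\phi'+(n-1)(\arg z)' .
\]
So $(\arg z)'=\phi'$. Since $z(t)/t\to1$ as $t\to0$ and $\phi(0)=0$, we
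have $z=|z|e^{i\phi}$. Consequently,
\[
 (z^{-2})'=-2z'z^{-3}=-2|z|^{-3}
\]
is real, and $\operatorname{Im}(z^{-2})=-|z|^{-2}\sin2\phi$ is constant on
$(0,\ell]$. The constant is nonzero because $\phi$ is strictly monotone.
After multiplying $\iota$, and with it $z$, by one of $e^{\pm i\pi/4}$, we
therefore have $\operatorname{Re}(z^{-2})=r^{-2}$ for some $r>0$. The
geodesics $\gamma_p$ cover $M$, so \eqref{eq:whitney} and
\eqref{eq:profile} show that $\iota(M)\subset\Psi_r(\Sph^n)$. \qed

\begin{remark}
The argument does not use the inclusion
$\iota(M^\circ)\subset\mathbb B^{2n}$. Of the topology of $M$ it uses only
that $M$ is compact and connected, with nonempty connected boundary and
$H^1(M;\R)=0$.
\end{remark}

\end{document}
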